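# Loop Quantum Cosmology of a Radiation-Dominated Flat FLRW Universe: Error Bounds for All States and All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the loop quantum cosmology of a flat Friedmann-Lemaître-Robertson-Walker universe filled with radiation, or more generally with a clock field whose equation of state satisfies $0<w<1$. We prove that every physical state bounces and that the effective equations hold at all times. If a state has relative spread $\delta$ in the distant past, the relative dispersion of the scale factor never exceeds $C\delta$, and the relative error of the effective trajectory never exceeds $C\delta^2$. The constant $C$ depends only on $w$, and both orders are optimal. We also find the leading behavior of the scattering phase in closed form. This gives the optimal constant in the cosmic recall inequality and corrects the value previously obtained numerically. The proofs use no exact solution and no assumption on the shape of the state.

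## I. Introduction

Loop quantum cosmology (LQC) predicts that the big bang of the Friedmann-Lemaître-Robertson-Walker (FLRW) universe gives way to a bounce. This was found numerically for a massless scalar field [1], and then established for all states in an exactly soluble version of that model [2]. The same matter content is the setting of the main results on cosmic recall, the question of whether a universe that is semi-classical on one side of the bounce is also semi-classical on the other [3–5]. Pressureless dust has been treated as well [6].

Most applications of LQC use effective equations in place of the quantum dynamics. These are supported by expansions around Gaussian states [7], by estimates of the fluctuations [8] and by simulations [9]. Outside the soluble models, however, fluctuations couple to expectation values, and it has been argued that this back-reaction can build up over a long evolution [10]. Since initial data are set in the distant past, a useful error bound must be uniform in time.

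The case of radiation was taken up by Pawłowski, Pierini and Wilson-Ewing [11]. They quantized a flat universe with three Maxwell fields and bounded its energy density. They then simulated Gaussian states, which bounced and followed the effective trajectory. They also extended the scattering picture of [5] to obtain a recall inequality with a numerically determined constant.

In this paper we replace this numerical evidence by proofs, valid in every superselection sector and for every equation of state $0<w<1$. Our main result, Eq. (5.3), bounds the error of the effective equations for all times and for every state with finite dispersions. To our knowledge no such bound was available for these models. We also bound the volume of every state from below, Eq. (3.6), and obtain the sharp form of cosmic recall, Eq. (4.5).

Several of our tools are known. The factorization of the evolution operator follows [12]. We use Kato's positive commutator method [13], in a form close to Dombrowski's work on Jacobi matrices [14], and Cook's method for wave operators [15]. The spectral properties in Sec. III B also follow from the theory of Jacobi matrices with growing coefficients [16], and we do not claim them as new. Time-uniform semi-classical bounds for Gaussian packets in potential scattering go back to Hagedorn [17]. The new ingredients are an approximate time operator built from the effective trajectory and a maximum principle for the back-reaction.

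Section II reviews the model and Sec. III its quantization. The scattering picture and cosmic recall are treated in Sec. IV, and the effective equations in Sec. V. A discussion follows in Sec. VI. The longer derivations are given in Apps. A–C.

All variables are dimensionless. The letter $C$ denotes positive constants that depend only on $w$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. The standard deviation of an observable $Y$ is $\Delta Y$.

## II. Radiation in Isotropic Cosmology

### A. The Matter and Gravitational Sectors

The geometry is described by the volume $\nu$ and its momentum $b$. In [11] the matter consists of three orthogonal homogeneous vector potentials. Their common amplitude serves as a clock, and its conserved momentum $\Pi$ gives the energy density $\rho\propto\Pi^2/\nu^{4/3}$.

We allow a clock field with $\rho\propto\Pi^2/\nu^{1+w}$, whose pressure is $w\rho$, and set

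$$
\mu=\frac{\nu}{2},\qquad \alpha=\frac{1+w}{2}\in(\tfrac12,1),\qquad X=x(\mu)=\frac{\mu^{1-\alpha}}{1-\alpha}. \tag{2.1}
$$

Radiation corresponds to $\alpha=2/3$, and then $X$ is proportional to the scale factor. After rescaling the clock to $t$ and its momentum to $p>0$, the effective constraint reads $p^2=\mu^{2\alpha}\sin^2b$. The density is $\rho=\rho_c\sin^2b$, where $\rho_c$ is the critical density.

### B. Holonomy-Corrected Dynamics

We write $v(t)$ for the value of $\mu$ on an effective trajectory, and $\xi(t)=x(v(t))$. The equations of motion are

$$
\dot v^2=v^{2\alpha}-p^2,\qquad \ddot v=\alpha v^{w}. \tag{2.2}
$$

The trajectory bounces at some time $t_0$, where $v$ and $\xi$ take the values

$$
R(p)=p^{1/\alpha},\qquad L(p)=x(R),\qquad pL=\frac{R}{1-\alpha}. \tag{2.3}
$$

In terms of $\xi$ we have $\dot\xi^2=1-(L/\xi)^n$, with $n=2\alpha/(1-\alpha)>2$. Integration gives $\xi=|t-t_0|+c_wL+o(1)$ as $|t|\to\infty$, where

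$$
c_w=1-\int_1^\infty\Big[(1-y^{-n})^{-1/2}-1\Big]dy
=\sqrt\pi\,\frac{\Gamma\!\left(\frac{1+3w}{2+2w}\right)}{\Gamma\!\left(\frac{w}{1+w}\right)}>0. \tag{2.4}
$$

Since $\xi$ is convex and $|\dot\xi|\le1$,

$$
c_wL\le \xi-|t-t_0|\le \xi-(t-t_0)\dot\xi\le L. \tag{2.5}
$$

## III. The Quantum Theory

### A. The Hamiltonian Constraint Operator

The states of [11] are supported on a semi-lattice $\nu\in\epsilon+4\mathbb N$, with $\epsilon\in(0,4]$, and satisfy $-\partial_t^2\psi=\Theta\psi$. The operator $\Theta$ is a square. To see this, let $\mu_j=\mu_0+j$ for $j\ge0$, with $\mu_0\in(0,1]$, and define on $\ell^2$

$$
(K\Psi)_j=a_j\Psi_{j+1}+a_{j-1}\Psi_{j-1},\qquad a_j=\tfrac12(\mu_j\mu_{j+1})^{\alpha/2},\qquad a_{-1}=0. \tag{3.1}
$$

Equivalently $K=\mu^{\alpha/2}M\mu^{\alpha/2}$, where $(M\Psi)_j=\frac12(\Psi_{j+1}+\Psi_{j-1})$. Up to the phases $i^j$, $M$ is $\sin b$ restricted to positive volumes. The density operator is $\hat\rho=\rho_cM^2\le\rho_c$.

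For $\epsilon\le2$ take $\mu_0=\epsilon/2$ and call the even sites physical. For $\epsilon>2$ take $\mu_0=\epsilon/2-1$ and call the odd sites physical. When $\alpha=2/3$, the restriction of $K^2$ to the physical sites is the operator $\Theta$ in Eq. (3.8) of [11], up to alternating signs of the basis vectors and a constant absorbed into $t$. For other $w$ we take this restriction as the definition of $\Theta$.

For a real sequence $g$, put

$$
(Q[g]\Psi)_j=i\,(a_jg_j\Psi_{j+1}-a_{j-1}g_{j-1}\Psi_{j-1}).
$$

Multiplying matrices gives, for any diagonal $f$ and any choice of $g_{-1}$,

$$
i[K,f]=Q[\nabla f],\qquad i[K,Q[g]]=U[g]-K\,d\,K. \tag{3.2}
$$

Here $(\nabla f)_j=f_{j+1}-f_j$, while $d$ and $U[g]$ are diagonal:

$$
d_j=g_j-g_{j-1},\qquad U[g]_j=a_j^2(g_j+g_{j+1})-a_{j-1}^2(g_{j-1}+g_{j-2}). \tag{3.3}
$$

In particular, the velocity $i[K,\mu]=Q[1]$ obeys exact counterparts of (2.2),

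$$
Q[1]^2+K^2=2(a_j^2+a_{j-1}^2),\qquad i[K,Q[1]]=2(a_j^2-a_{j-1}^2). \tag{3.4}
$$

### B. The Physical Hilbert Space

We need two properties of these operators.

a) Both $K$ and $\Theta$ are essentially self-adjoint on finite sequences. Indeed, $\|K^l\Psi\|\le C_\Psi^l(l!)^\alpha$ for such $\Psi$. These are therefore analytic vectors for $K$ and semi-analytic vectors for $K^2\ge0$, and the theorems of Nelson and Nussbaum apply [15, Theorems X.39 and X.40].

b) The spectrum of $K$ is simple, absolutely continuous and equal to $\mathbb R$ (App. A).

Physical states are unit vectors on the physical sites. They evolve by $\psi(t)=e^{-iHt}\psi$, where $H=\sqrt\Theta$ is the clock momentum. The opposite sign convention amounts to complex conjugation.

It is convenient to replace the nonlocal operator $H$ by $K$. Let $\Gamma$ equal $1$ on the physical sites and $-1$ on the others, so that $\Gamma K=-K\Gamma$. Then

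$$
\Psi=\tfrac1{\sqrt2}(1+\operatorname{sgn}K)\psi,\qquad \Psi(t)=e^{-iKt}\Psi,\qquad \psi(t)=\tfrac1{\sqrt2}(1+\Gamma)\Psi(t). \tag{3.5}
$$

The map $\psi\mapsto\Psi$ is unitary onto the subspace $K>0$, and it takes $H$ to $K$. If $Y$ commutes with $\Gamma$, then $\|Y\psi\|\le\sqrt2\|Y\Psi\|$ and $\langle\psi,Y\psi\rangle=\langle\Psi,(1+\Gamma)Y\Psi\rangle$.

### C. The Minimal Volume

Let $\bar\mu=\max(\mu,1)$. Concavity of $\mu^\alpha$ gives $2(a_j^2+a_{j-1}^2)\le\bar\mu^{2\alpha}$, so (3.4) implies $\Theta\le\bar\mu^{2\alpha}$. By the Löwner–Heinz theorem this inequality may be raised to the power $1/(2\alpha)<1$. Hence, for every physical state and at every time,

$$
\langle\bar\mu\rangle_t\ \ge\ \langle H^{1/\alpha}\rangle\ \ge\ R(\langle H\rangle). \tag{3.6}
$$

The mean volume, with the first site rounded up to $1$, never falls below the bounce volume of the effective theory.

## IV. Asymptotics of the Dynamics

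### A. The Wheeler-DeWitt Limit

At large volume the Wheeler-DeWitt (WDW) packets move rigidly in $X$ with unit speed. We place them on the lattice by $(J_\pm f)_j=(\mp i)^j\mu_j^{-\alpha/2}f(x(\mu_j))$ and define

$$
W_\pm f=\lim_{t\to\pm\infty}e^{iKt}J_\pm f(\,\cdot-|t|),\qquad f\in C_c^\infty(\mathbb R). \tag{4.1}
$$

Appendix A shows that $W_\pm$ extend to unitary maps $L^2(\mathbb R)\to\ell^2$ with $KW_\pm=W_\pm(\mp i\partial_x)$. Every physical state thus has incoming and outgoing profiles $f_\pm=W_\pm^{-1}\Psi$.

We also show there that, in the state $\psi(t)$, the distribution of $X-|t|$ converges to $|f_\pm(x)|^2dx$ as $t\to\pm\infty$. So *every physical state bounces*: it contracts from infinite volume, respects (3.6), and expands to infinite volume.

The transforms $\hat f_\pm(p)=(2\pi)^{-1/2}\int e^{\mp ipx}f_\pm\,dx$ both diagonalize $K$. They are therefore related by a phase,

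$$
\hat f_+(p)=e^{2i\varphi(p)}\hat f_-(p). \tag{4.2}
$$

Up to a constant, $\varphi$ is the phase shift of the standing waves $\cos(pX+\varphi)$ used in [11].

Let $X_\pm=W_\pm xW_\pm^{-1}$, which acts on $\hat f_\pm$ as $\pm i\partial_p$, and let $\sigma_\pm=\Delta X_\pm$. We call a physical state *localized* if $\sigma_-$ and $\Delta H$ are finite. Then $\hat f_-$ lies in the Sobolev space $H^1(\mathbb R)$ and vanishes for $p\le0$. Hardy's inequality, applied to $e^{-ip\langle X_-\rangle}\hat f_-$, gives

$$
\|H^{-1}\psi\|\le2\sigma_-. \tag{4.3}
$$

### B. Cosmic Recall

Put $\eta(p)=\min(p^{-1},p^{-1-1/\alpha})$. The following statements are proved in App. B.

1. The phase is locally absolutely continuous, and
$$
X_++X_-=-2\varphi'(K),\qquad |\varphi'(p)+c_wL(p)|\le C\eta(p)\quad\text{for almost all }p>0. \tag{4.4}
$$

2. For a localized state $\sigma_+$ is finite. As $t\to\pm\infty$, $\langle X\rangle_t-|t|\to\langle X_\pm\rangle$ and $\Delta X(t)\to\sigma_\pm$.

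The triangle inequality for standard deviations, applied to (4.4), now gives for every localized state

$$
\begin{aligned}
|\sigma_+-\sigma_-|&\le 2c_w\,\Delta L(H)+C\|\eta(H)\psi\|,\\
\sigma_++\sigma_-&\ge 2c_w\,\Delta L(H)-C\|\eta(H)\psi\|.
\end{aligned}\tag{4.5}
$$

The constant $2c_w$ is optimal. Take $\hat f_-(p)=\lambda^{-1/2}F(p/\lambda)$ with a fixed normalized $F\in C_c^\infty(1,2)$, and let $\lambda\to\infty$. Then $\sigma_-$ and $\|\eta(H)\psi\|$ tend to zero while $\Delta L(H)$ diverges, so $\sigma_+/\Delta L(H)\to2c_w$.

For radiation, Ref. [11] uses the variable $\nu^{1/3}$ and the wave number $k=3\cdot2^{-1/3}p$. In these terms (4.4) becomes

$$
\partial_k\varphi=A\sqrt k+O(k^{-5/2}),\qquad A=-\sqrt{\frac{2\pi}{3}}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}=-0.4891\ldots \tag{4.6}
$$

The arXiv version of [11] quotes $A=-0.789\pm0.005$. This differs from (4.6) only in the first decimal and may be a misprint.

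The optimal coefficient of $\Delta\sqrt k$ in the recall inequality is $2|A|=0.978\ldots$, whereas [11] has a single factor of $A$. With the coefficient $0.789$, that inequality fails for the states just constructed.

## V. Effective Theory

Let $\psi$ be a localized state. Set $p_0=\langle H\rangle$, $R=R(p_0)$ and $L=L(p_0)$. Let $v(t)$ and $\xi(t)$ describe the effective trajectory with momentum $p_0$ and the same incoming asymptote as $\psi$, so that $t_0=\langle X_-\rangle-c_wL$. We measure the initial spread by

$$
\delta=\frac{\sigma_-}{L}+\frac{\Delta H}{p_0}. \tag{5.1}
$$

The uncertainty relation $\sigma_-\Delta H\ge\frac12$ implies

$$
\delta^2\ge\frac{2}{p_0L}=\frac{2(1-\alpha)}{R}. \tag{5.2}
$$

**Main result.** *For each $0<w<1$ there is a constant $C$ such that, in every superselection sector, every localized state satisfies for all $t\in\mathbb R$*

$$
\|(X-\xi(t))\psi(t)\|\le C\delta L, \tag{5.3a}
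$$

$$
|\langle X\rangle_t-\xi(t)|\le C\delta^2L, \tag{5.3b}
$$

$$
\big\|\big(\hat\rho-\rho_c\,p_0^2v(t)^{-2\alpha}\big)\psi(t)\big\|\le C\delta\rho_c. \tag{5.3c}
$$

Equations (5.3a) and (5.3c) are proved in App. B, and (5.3b) in App. C.

Since $\xi\ge L$, the relative dispersion of $X$ is at most $C\delta$ at all times. The relative error of the effective trajectory is at most $C\delta^2$, one order smaller. At $t=t_0$, Eq. (5.3c) shows that the bound $\hat\rho\le\rho_c$ is saturated as $\delta\to0$.

The orders in (5.3a) and (5.3b) cannot be improved. Take $\hat f_-(p)=s^{-1/2}F((p-p_0)/s)$, with $F\in C_c^\infty$ fixed, even and normalized, $s=p_0R^{-1/2}$, and $p_0$ large. Then $\delta\asymp R^{-1/2}$, which is the smallest order allowed by (5.2). In the distant past $\Delta X\to\sigma_-\asymp\delta L$. In the distant future, (4.4) gives

$$
\langle X\rangle_t-\xi(t)\to2c_w\big(\langle L(H)\rangle-L\big)+O(LR^{-2}).
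$$

The modulus of this limit is $\asymp\delta^2L$, because $L''(p)<0$.

## VI. Discussion

We have shown that the picture obtained in [11] from Gaussian states holds in general. Every state bounces, and every state that is sharply peaked in the distant past stays sharply peaked on its effective trajectory.

The quantum back-reaction does not accumulate in time. For the best localized states its relative size is of order $1/R$, the inverse of the bounce volume in Planck units. This agrees with the argument of [8] that large volumes suppress fluctuations. None of the constants depends on the superselection sector, and no cutoff on small momenta is needed.

The results have limitations. Apart from $c_w$, the constants have not been evaluated. The bounds (5.3) concern $X$ and $\hat\rho$, since the volume of a localized state need not have finite dispersion. The proofs use $0<w<1$ in an essential way, and they do not cover spatial curvature, a cosmological constant or inhomogeneities.

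## Appendix A: The Scattering Picture

In the appendices $\Psi$ is any vector in $\ell^2$ unless stated otherwise. For an operator $Y$ we write $Y(t)=e^{iKt}Ye^{-iKt}$.

### 1. Local Decay

For $R\ge2$ define the weight $\omega_R=\min(\mu,1)^{\alpha/2}(1+\mu/R)^{-\alpha/2}$. We claim that

$$
\int_{\mathbb R}\|\omega_R\Psi(t)\|^2dt\le CR^{1-\alpha}\|\Psi\|^2. \tag{A1}
$$

Take $g_j=(\mu_j+r)^{-\alpha}$ with $r\ge2$. Then $\|Q[g]\|\le1$ and $d<0$, so (3.2) gives $i[K,Q[g]]\ge U[g]$.

For $j\ge1$ and $\mu=\mu_j$, both $g_j/g_{j-2}$ and $g_{j+1}/g_{j-1}$ are at least $[(\mu+r-2)/(\mu+r)]^\alpha$. Also

$$
(\mu+1)\frac{\mu+r-2}{\mu+r}-(\mu-1)=\frac{2(r-1)}{\mu+r}.
$$

Inserting these in (3.3) and using the concavity of the power $\alpha$, we find

$$
U[g]\ge C^{-1}\mu^\alpha(\mu+1)^{\alpha-1}\,r\,(\mu+r)^{-\alpha-1}.
$$

This also holds at $j=0$, where $U[g]=a_0^2(g_0+g_1)$.

Integrating the commutator in time gives $\int\langle\Psi(t),U[g]\Psi(t)\rangle dt\le2\|\Psi\|^2$, first on $D(K)$ and then everywhere. Now $U[g]\ge C^{-1}r^{\alpha-1}$ for $r\le\mu\le2r$. For $r=2$ and $\mu\le2$ we have $U[g]\ge C^{-1}\min(\mu,1)^\alpha$. Summing over $r=2^l$ proves (A1), since $\alpha>\frac12$ implies

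$$
\sum_{l\ge0}2^{l(1-\alpha)}(1+2^l/R)^{-\alpha}\le CR^{1-\alpha}.
$$

Three consequences will be used.

First, apply (A1) to the basis vector at $j=0$, which is cyclic for $K$. Its spectral measure has a square-integrable Fourier transform. Hence $K$ has simple, absolutely continuous spectrum.

Second, for any bounded $B$ and any interval $I$, the Cauchy–Schwarz inequality gives

$$
\Big\|\int_I(\omega_RB\omega_R)(t)\,dt\Big\|\le CR^{1-\alpha}\|B\|. \tag{A2}
$$

The integral converges strongly when $I$ is unbounded.

Third, let $P_0$ project onto the site $j=0$. For $l\ge1$ the matrix $K^l$ begins and ends with a factor $\mu^{\alpha/2}$. Thus $\omega_2^{-1}P_0K^l\omega_2^{-1}$ is bounded uniformly in $\mu_0$, and (A2) gives

$$
\Big\|\int_IP_0(t)\Psi\,dt\Big\|\le C\min\big(\mu_0^{-\alpha}\|\Psi\|,\ \|K^{-1}\Psi\|,\ \|K^{-3}\Psi\|\big). \tag{A3}
$$

The first of these bounds will be used only in density arguments.

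### 2. The Wave Operators

The commutator $i[K,X]=Q[\nabla X]$ is bounded by $C$. Hence the evolution preserves $\mathcal D=D(X)\cap D(K)$, and

$$
\|Xe^{-iKs}\Psi\|\le\|X\Psi\|+C|s|\,\|\Psi\|. \tag{A4}
$$

A smooth cutoff at $X\sim N$ has commutator $O(1/N)$ with $K$, so finite sequences are dense in $\mathcal D$. This justifies the commutator identities used on $\mathcal D$ below.

Fix $f\in C_c^\infty$, on which the constants in this subsection may depend. For large $\pm t$, the vector $u(t)=J_\pm f(\cdot-|t|)$ is supported where $X=|t|+O(1)$. The lattice spacing in $X$ is asymptotic to $\mu^{-\alpha}$, so Riemann sums give $\|u(t)\|\to\|f\|$.

Write $y(\mu)=f(x(\mu)-|t|)$. Applying $K$ to $u$ replaces $y$ by

$$
\mp\tfrac i2\mu^\alpha\,[y(\mu+1)-y(\mu-1)]=\mp if'+O(\mu^{-2\alpha}).
$$

Therefore $\|i\dot u-Ku\|=O(|t|^{-n})$. Since $n>2$, Duhamel's formula shows that the limits (4.1) exist. With (A4) it also gives

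$$
\big\|(X+|t|)\big(e^{-iKt}W_\pm f-u(t)\big)\big\|=O(|t|^{2-n})\to0. \tag{A5}
$$

In particular $W_\pm f\in\mathcal D$, and

$$
(X(t)-|t|)\Psi\to X_\pm\Psi\quad\text{as }t\to\pm\infty,\qquad \Psi\in W_\pm C_c^\infty. \tag{A6}
$$

The maps $W_\pm$ are isometries that intertwine $\mp i\partial_x$ with $K$. Their ranges reduce $K$ and carry Lebesgue spectrum on all of $\mathbb R$. Since the spectrum of $K$ is simple and absolutely continuous, each range is the whole space.

Finally, the physical sites contribute half of each Riemann sum. By (3.5), the distribution of $X-|t|$ in $\psi(t)$ therefore converges to $|f_\pm|^2dx$. This holds first for smooth profiles and then, by density, for all states.

## Appendix B: The Time Operator

Fix $p_0\ge p_*$, where $p_*$ is large and depends only on $w$. Write $R=R(p_0)$, $L=L(p_0)$ and $\omega=\omega_R$. For matrices, $O(f)$ denotes a band matrix of fixed width whose entries in row $\mu$ are at most $Cf(\mu)$ in modulus. In this appendix such terms vanish for $\mu<R/5$.

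### 1. Construction

Define

$$
G(\mu)=\frac{R^{1-2\alpha}}{2\alpha}\int_0^1\frac{ds}{\sqrt s}\,\Big[1+s\big((\mu/R)^{2\alpha}-1\big)\Big]^{\frac1{2\alpha}-1}.
$$

For $\mu>R$, a change of variables shows that $G=|t-t_0|/|\dot v|$ at $v=\mu$. By analyticity it follows that

$$
(\mu^{2\alpha}-p_0^2)G'+\alpha\mu^{2\alpha-1}G=1\qquad(\mu>0). \tag{B1}
$$

The exponent in the integrand lies in $(-\frac12,0)$. Differentiating under the integral, we obtain for $\mu\ge R/4$

$$
G\asymp\mu^{1-2\alpha},\qquad |G^{(l)}|\le C\mu^{1-2\alpha-l}\quad(l\le3). \tag{B2}
$$

Section II B gives $\mu^\alpha G=X-c_wL+o(1)$ as $\mu\to\infty$.

Let $g=\chi(\mu/R)G$, where $\chi$ is smooth, vanishes below $\frac14$ and equals $1$ above $\frac12$. With $g_j=g(\mu_j+\frac12)$ and $d$ as in (3.3), the approximate time operator is

$$
T=Q[g]-ip_0d=g(\mu)\,Q[1]+O(\mu^{-\alpha}). \tag{B3}
$$

In particular $T=O(X)$. From (3.2) we have the exact identity

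$$
i[K,T]=1-P_0+r-(K+p_0)\,d\,(K-p_0),\qquad r=U[g]-p_0^2d-1+P_0. \tag{B4}
$$

The expressions for $U[g]$ and $d$ are central differences, so Taylor's theorem and (B2) give

$$
U[g]=\mu^{2\alpha}g'+\alpha\mu^{2\alpha-1}g+O(\mu^{-2}),\qquad p_0^2d=p_0^2g'+O(\mu^{-2}).
$$

By (B1), $|r|\le C\mu^{-2}$ for $\mu\ge R/2$. For $\mu<R/2$ we have $|r|\le C$, and $r$ vanishes at the first site.

The region $\mu<R/2$ is classically forbidden. Let $E$ project onto it, and let $N=\lfloor R/4\rfloor$. Then

$$
E=E(K/p_0)^N-\sum_{l<N}E(K/p_0)^l\,(K/p_0-1),\qquad \|E(K/p_0)^l\|\le(3/4)^{\alpha l}\quad(l\le N). \tag{B5}
$$

The norm bound holds because only sites with $\mu\le3R/4$ are involved, and there $K=\mu^{\alpha/2}M\mu^{\alpha/2}$ has norm at most $(3R/4)^\alpha$.

We also have $\|\omega^{-1}rE(K/p_0)^l\omega^{-1}\|\le C(3/4)^{\alpha l}$ for $l\le N$. Indeed, $\omega$ can be small in this region only at the first site, where it is compensated on the left by the vanishing of $r$. On the right it is compensated by the last factor $\mu^{\alpha/2}$ of $K$, or again by $r$ when $l=0$.

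Lastly, $p_0(K+p_0)d=O(p_0\mu^{-\alpha})$. Collecting these estimates in (B4),

$$
i[K,T]=1-P_0+\omega B_0\omega+\omega B_1\omega\,(K/p_0-1),\qquad \|B_0\|\le CR^{-2},\quad\|B_1\|\le C.
$$

We now integrate in time using (A2). For $\Psi\in\mathcal D$, the vector $(T(t)-t)\Psi$ has limits as $t\to\pm\infty$. Moreover, for all $t$ and $t'$,

$$
\|(T(t)-t)\Psi-(T(t')-t')\Psi\|\le C\,\mathcal E(\Psi), \tag{B6}
$$

where

$$
\mathcal E(\Psi)=LR^{-2}\|\Psi\|+L\|(K/p_0-1)\Psi\|+\sup_I\Big\|\int_IP_0(t)\Psi\,dt\Big\|.
$$

### 2. The Phase Shift

On the packets $u(t)$ of App. A2, $T$ acts as multiplication by $\pm\mu^\alpha G$. The error has norm $O(X\mu^{-\alpha})$, which tends to zero because $\alpha>\frac12$. With (A5) this yields

$$
(T(t)-t)\Psi\to\pm(X_\pm-c_wL)\Psi\quad\text{as }t\to\pm\infty,\qquad\Psi\in W_\pm C_c^\infty. \tag{B7}
$$

The same is true of $T^\dagger$.

Take $\Psi\in W_-C_c^\infty$, and pair the limit of $(T(t)-t)\Psi$ at $t=+\infty$ with vectors in $W_+C_c^\infty$. These form a core for $X_+$. So (B7) shows that $\Psi\in D(X_+)$ and that the limit is $(X_+-c_wL)\Psi$. Then (B6) gives

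$$
\|(X_++X_--2c_wL)\Psi\|\le C\,\mathcal E(\Psi). \tag{B8}
$$

By density, (B8) holds on $\mathcal N=D(X_-)\cap D(K)$. Exchanging past and future shows that $\mathcal N=D(X_+)\cap D(K)$, with an equivalent norm.

It follows that $e^{2i\varphi}\hat f\in H^1$ for every $\hat f\in C_c^\infty$. Hence $\varphi$ can be chosen locally absolutely continuous, with $\varphi'$ locally square-integrable. On $\hat f_-$ we have $X_-=-i\partial_p$ and $X_+=i\partial_p-2\varphi'$, which proves the identity in (4.4).

Now let $\hat f_-$ concentrate at a Lebesgue point $p>0$ of $\varphi'$. Equations (B8) and (A3) give

$$
|\varphi'(p)+c_wL(p_0)|\le C\big[LR^{-2}+L\,|p/p_0-1|+\min(p^{-1},p^{-3})\big].
$$

Choose $p_0=\max(p,p_*)$. Since $LR^{-2}\asymp p_0^{-1-1/\alpha}$ and $1+1/\alpha<3$, the bound in (4.4) follows.

### 3. The Scale Factor

Put $h=g^2(\mu^{2\alpha}-p_0^2)$ and $\theta=t-t_0$, so that $h(v(t))=\theta^2$. For $\mu\ge R/2$, (B1) gives $h'=2G$, and therefore $dh/dX\asymp X$.

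Let $\tilde h$ agree with $h$ for $\mu\ge R/2$ and continue along its tangent line in $X$ below that point. Then $|\tilde h-h|\le CL^2E$, and

$$
m=\frac{X-\xi}{\tilde h-\theta^2}\qquad\text{satisfies}\qquad 0<m\le\frac{C}{X+\xi}.
$$

From (B3), $[Q[1],g]=O(\mu^{-\alpha})$ and the first identity in (3.4), we obtain

$$
T^2=g^2(\mu^{2\alpha}-K^2)+O(X\mu^{-\alpha}).
$$

Hence, as an identity between band matrices,

$$
X-\xi=m(T+\theta)(T-\theta)+m(\tilde h-h)+mg^2(K+p_0)(K-p_0)+O(\mu^{-\alpha}).
$$

We bound the four terms in turn.

1. The operator $m(T+\theta)$ is bounded by $C$, since $T=O(X)$ and $|\theta|\le\xi$.
2. The second term is at most $CLE$, and $E$ is controlled by (B5).
3. The operator $p_0mg^2(K+p_0)=O(p_0\mu^{1-2\alpha})$ is bounded by $CL$.
4. The last term is bounded by $C/p_0\asymp L/R$.

Thus, for $\Phi\in\mathcal D$,

$$
\|(X-\xi)\Phi\|\le C\big[\|(T-\theta)\Phi\|+L\|(K/p_0-1)\Phi\|+LR^{-1}\|\Phi\|\big].
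$$

Take $\Phi=\Psi(t)$, and use (B6) with $t'\to-\infty$ together with (B7). This gives

$$
\|(X-\xi(t))\Psi(t)\|\le C\big[\|(X_--t_0-c_wL)\Psi\|+\mathcal E(\Psi)+LR^{-1}\|\Psi\|\big] \tag{B9}
$$

for $\Psi\in W_-C_c^\infty$, and hence on all of $\mathcal N$.

By (B9), the operators $X(t)-|t|$ are bounded on $\mathcal N$ uniformly in $t$. So (A6) extends to $\mathcal N$. For a localized state, both $\Psi$ and $X_\pm\Psi$ lie in the subspace $K>0$, which $\Gamma$ maps to its orthogonal complement. The terms containing $\Gamma$ therefore drop out of the limiting mean and variance. This proves statement 2 of Sec. IV B.

Now let $\psi$ be localized, with $p_0=\langle H\rangle\ge p_*$. By (A3), (4.3) and (5.2), the right side of (B9) is at most $C\delta L$. Thus

$$
\|(X-\xi(t))\Psi(t)\|\le C\delta L, \tag{B10}
$$

which proves (5.3a).

For the density, the rows of $M$ with $\mu\ge R/2$ satisfy

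$$
M-p_0v^{-\alpha}=\mu^{-\alpha}(K-p_0)+p_0(\mu^{-\alpha}-v^{-\alpha})+O(1/\mu),
$$

and there $p_0|\mu^{-\alpha}-v^{-\alpha}|\le C|X-\xi|/L$. The other rows are bounded and involve only sites where $|X-\xi|\ge L/C$. Hence $\|(M-p_0v^{-\alpha})\Psi(t)\|\le C\delta$. Multiplying by $M+p_0v^{-\alpha}$, whose norm is at most $2$, proves (5.3c).

It remains to treat $p_0<p_*$. In that case $L/p_0\ge C^{-1}$, so

$$
C\delta L\ge\sigma_-+\Delta H\ge\sqrt2 .
$$

Apply (B9) to the trajectory with momentum $p_*$ and the same incoming asymptote. By (2.5) it differs from $\xi$ by at most $C$. The right side of (B9) is at most $C(\sigma_-+\Delta H+1)$, so (5.3a) follows. Since $\delta\ge C^{-1}$ by (5.2), Eqs. (5.3b) and (5.3c) are then immediate.

## Appendix C: The Back-Reaction

Let $\psi$ be localized, with $p_0\ge p_*$. Brackets now denote expectation values in $\Psi(t)$. We first bound $\zeta(t)=\langle X\rangle-\xi(t)$.

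### 1. The Equation for the Deviation

Choose $\phi\in C_c^\infty(\frac12,2)$ with $\phi(u)=u-1$ for $|u-1|\le\frac14$. Set

$$
S=v\,\phi(\mu/v),\qquad y(t)=\langle S\rangle .
$$

For all $u>0$ we have $\phi(u)=(u^{1-\alpha}-1)/(1-\alpha)+O((u^{1-\alpha}-1)^2)$. So (B10) gives

$$
|\,v^{-\alpha}y-\zeta\,|\le C\delta^2L^2/\xi\le C\delta^2L. \tag{C1}
$$

The matrix $S$ has finite support, and $\ddot y=\langle Z\rangle$ with

$$
Z=\partial_t^2S+2Q[\nabla\partial_tS]+i[K,Q[\nabla S]].
$$

In the rows with $|\mu/v-1|\le\frac15$, Eqs. (2.2) and (3.4) show that $Z$ is diagonal. There

$$
Z=\alpha(\mu^w-v^w)+O(v^{w-2})=qS+O\big(v^w(X/\xi-1)^2+v^{w-2}\big),\qquad q=\alpha w\,v^{w-1}.
$$

In the other rows, (3.2) and $|\dot v|\le v^\alpha$ show that $Z-qS=O(v^w)$, while $(X/\xi-1)^2\ge C^{-1}$. Since $Z$ is symmetric, it does not couple the two sets of rows.

We now use (B10), together with $v^{-2\alpha}\le p_0^{-2}\le C\delta^2L^2$, to conclude that

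$$
|\ddot y-qy|\le C\delta^2L^2\,v^{2w-1}. \tag{C2}
$$

### 2. The Maximum Principle

By the choice of trajectory, $\zeta(-\infty)=0$. By (4.4),

$$
|\zeta(+\infty)|\le2c_w|\langle L(K)\rangle-L|+C\langle K^{-1}\rangle .
$$

The first term is at most $C\delta^2L$, because for all $p\ge0$

$$
|L(p)-L-L'(p_0)(p-p_0)|\le CL(p/p_0-1)^2 .
$$

For the second term, split the spectrum at $p_0/2$ and use (4.3), Chebyshev's inequality and (5.2):

$$
\langle K^{-1}\rangle\le\frac2{p_0}+2\sigma_-\frac{2\Delta H}{p_0}\le C\delta^2L .
$$

Hence $\limsup_{|t|\to\infty}v^{-\alpha}|y|\le C\delta^2L$.

We compare $y$ with two functions,

$$
y_0=v^\alpha\big[\xi-(t-t_0)\dot\xi\big],\qquad y_1=v^w+R^w .
$$

The first is $L\,\partial v/\partial L$ at fixed $t_0$, so it solves the linearized equation $\ddot y_0=qy_0$. By (2.5), $c_wL\le v^{-\alpha}y_0\le L$. For the second, (2.2) gives

$$
-\ddot y_1+qy_1=w\,v^{2w-1}\Big[(1-w)\big(1-(R/v)^{1+w}\big)+\alpha(R/v)^w\Big]\ge C^{-1}v^{2w-1}.
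$$

For a large enough constant $C'$, the functions $z_\pm=C'\delta^2(y_0+L^2y_1)\pm y$ therefore satisfy $-\ddot z_\pm+qz_\pm\ge0$, by (C2). They are also positive for large $|t|$. As $q>0$, they cannot have a negative minimum, so $z_\pm\ge0$ everywhere.

Since $v^{-\alpha}y_1\le C/\xi\le C/L$, this gives $v^{-\alpha}|y|\le C\delta^2L$. By (C1), $|\zeta|\le C\delta^2L$ at all times.

### 3. Return to the Physical Sites

Put $Y=X-\xi$. By Sec. III B, the mean of $Y$ in $\psi(t)$ is $\zeta+\langle\Gamma Y\rangle$. The anticommutator $\{K,\Gamma Y\}=-\Gamma[K,X]$ is bounded by $C$, and

$$
2p_0\langle\Gamma Y\rangle=\langle\{K,\Gamma Y\}\rangle-2\operatorname{Re}\big\langle(K-p_0)\Psi(t),\,\Gamma Y\Psi(t)\big\rangle .
$$

Using (B10) and (5.2), we find

$$
|\langle\Gamma Y\rangle|\le\frac{C}{p_0}+C\,\frac{\Delta H}{p_0}\,\delta L\le C\delta^2L .
$$

This completes the proof of (5.3b).
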